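# A short proof of the formal degree formula for affine Hecke algebras of type $\widetilde C_n$

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $W=\langle s_0,\dots,s_n\rangle$ be the affine Weyl group of type $\widetilde C_n$. Put $q_0=u$, $q_n=v$, and $q_i=q$ otherwise. The Hecke algebra $H$ has generators $g_0,\dots,g_n$, subject to the braid relations and
$$(g_i-q_i^{1/2})(g_i+q_i^{-1/2})=0 .$$
It has a basis $(g_w)_{w\in W}$ and a trace $\tau(g_w)=\delta_{w,1}$. Its central characters are the orbits on $(\mathbb C^\times)^n$ of the signed permutation group $B_n=\langle s_0,\dots,s_{n-1}\rangle$.

Put $a=(uv)^{-1/2}$ and $b=-(u/v)^{1/2}$, and define
$$\kappa(z)=\frac{(1-z)^2}{(1-qz)(1-z/q)},\qquad \omega(z)=\frac{(1-z^2)^2}{(1-az)(1-z/a)(1-bz)(1-z/b)},$$
$$\mu(x)=\prod_{k=1}^n\mu_k(x),\qquad \mu_k(x)=\omega(x_k)\prod_{j<k}\kappa(x_k/x_j)\,\kappa(x_kx_j).$$
Thus $\mu$ is written as a ratio of products of binomials $1-y$. Let $\mu'(x)$ be its value after deleting the binomials that vanish at $x$.

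**Theorem.** *Let $q>1$ and $u,v>0$. Every irreducible discrete series module $\pi$ of $H$, with central character $B_nx$, has formal degree*
$$\operatorname{fd}(\pi)=|\mu'(x)|.$$

This is the main theorem $C_\pi=\pm1$ of Ciubotaru, Kato and Kato [CKK, Theorem 4.7 and Corollary 4.8], for all parameters and all central characters. In their notation, $u=q^{m_+}$, $v=q^{m_-}$ and $g_i=q_i^{-1/2}N_{n-i}$. Their product is obtained from ours by writing
$$\kappa(z)=q\prod_\pm\frac{z^{\pm1}-1}{qz^{\pm1}-1},\qquad \omega(z)=u\prod_\pm\frac{z^{\pm2}-1}{(\sqrt{uv}\,z^{\pm1}-1)(\sqrt{u/v}\,z^{\pm1}+1)}.$$
This rewriting multiplies each binomial $1-y$ by $\pm1$ or $\pm y^{-1}$, which is a sign when the binomial vanishes. So the two regularized products agree up to sign. In particular, $|\mu'|$ is $B_n$-invariant.

### Previous proofs

Opdam [O2] and Opdam–Solleveld [OS2] proved the formula up to a rational constant $C_\pi$.

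In [CKK], the constant is computed in an asymptotic range of parameters from the Euler–Poincaré formula, following Reeder. It is then carried across the critical parameters using exotic Springer theory, a classification of "tempered delimits", and $R$-groups.

The simplest later approach I know is that of Ciubotaru–Opdam [CO]. They index families of discrete series by orthonormal elliptic characters and show that the signed formal degree of a family is a single rational function of the parameters. This uses Dirac induction, the classification and deformation theory of discrete series in [OS2], and the product formula up to a constant. (My account of the literature other than [CKK] is from memory.)

### What is new

I keep two ideas from these works: evaluation in an asymptotic range [CKK], and orthonormality of elliptic characters together with rational dependence on the parameters [CO]. Two elementary arguments replace the machinery.

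1. **Comparison at fixed parameters.** Sending $g_n$ to a scalar makes each simple module $M_\lambda$ of the finite Hecke algebra an $H$-module at *every* parameter. These modules are an orthonormal basis for the Euler–Poincaré pairing. Each discrete series therefore equals some $\pm M_\lambda$ for this pairing, which identifies both its central character and its formal degree.

2. **Odd test functions.** Laurent polynomials that are odd under every inversion $x_k\mapsto x_k^{-1}$ do not see the continuous spectrum. Their trace is a sum of simple one-variable residues, and this gives the product formula together with its constant.

The proof uses no Springer theory, Dirac operators, $R$-groups, generic degree formulas, or classification or deformation of discrete series. It does not assume the product formula. Real and non-real central characters are treated together, as are generic and critical parameters. The results of [CKK] on limits and on the character algorithm are bypassed, and I do not reprove them.

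## 2. Quoted results

All modules are finite-dimensional. The following five general facts predate [CKK]. Both earlier proofs also rest on them, directly or through the results they quote.

**(F1) Bernstein presentation** [L]. The elements
$$X_1=(g_{n-1}\cdots g_1)^{-1}g_n(g_{n-1}\cdots g_1)\,g_0,\qquad X_{k+1}=g_kX_kg_k$$
and their inverses generate a Laurent polynomial algebra $A$. The centre of $H$ is $A^{B_n}$, and $H$ is finite over it. For $i<n$ and $f\in A$, we have $fg_i-g_i\,s_i(f)\in A$. Here $s_0$ inverts $X_1$, and $s_i$ exchanges $X_i$ and $X_{i+1}$ for $i\geq1$.

**(F2) Seminormal forms** [H; GP, Ch. 10]. For $J\subsetneq\{0,\dots,n\}$, the algebra $H_J=\langle g_j:j\in J\rangle$ is semisimple for all positive parameters. Its simple modules are given by matrices that are real-analytic in $(q,u,v)\in\mathbb R_{>0}^3$. At $(1,1,1)$ they become the simple $W_J$-modules.

For $K=\langle g_0,\dots,g_{n-1}\rangle$, the simple modules $M_\lambda$ are indexed by bipartitions $\lambda=(\lambda^1,\lambda^2)$ of $n$. They have bases indexed by the standard bitableaux $T$ of shape $\lambda$. On the vector $T$, the element $g_{k-1}\cdots g_1g_0g_1\cdots g_{k-1}$ acts by $-u^{-1/2}q^{c}$ if $k$ lies in $\lambda^1$, and by $u^{1/2}q^c$ if $k$ lies in $\lambda^2$. Here $c$ is the content (column minus row) of the box containing $k$.

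**(F3) Abstract Plancherel theorem** [O2]. There is a positive measure $\nu$ on the simple tempered modules such that
$$\tau(h)=\int\operatorname{tr}_\sigma(h)\,d\nu(\sigma).$$
Its atoms are the discrete series, that is, the simple modules whose matrix coefficients are square-summable on the basis $(g_w)$. By definition, $\operatorname{fd}(\pi)=\nu(\{\pi\})$.

**(F4) Euler–Poincaré pairing** [OS1, §3]. For all modules $U,V$,
$$\operatorname{EP}(U,V):=\sum_i(-1)^i\dim\operatorname{Ext}^i_H(U,V)=\sum_{J\subsetneq\{0,\dots,n\}}(-1)^{n-|J|}\dim\operatorname{Hom}_{H_J}(U,V).$$
If $\pi$ is a discrete series and $\sigma$ is simple and tempered, then $\operatorname{EP}(\pi,\sigma)$ is $1$ for $\sigma\cong\pi$ and $0$ otherwise.

**(F5) The trace on $A$** [O1]. For $f\in A$ and sufficiently small $\varepsilon>0$,
$$\tau(f)=\oint_{|x_1|=\varepsilon}\oint_{|x_2|=\varepsilon^2}\cdots\oint_{|x_n|=\varepsilon^n}f(x)\mu(x)\prod_k\frac{dx_k}{2\pi i\,x_k}.$$
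This is Opdam's generating function for the traces of monomials. In his notation, $\mu(x)=\big(q(w_0)c(x)c(x^{-1})\big)^{-1}$.

## 3. Reduction to modules of the finite Hecke algebra

Every braid relation involving $g_n$ has even length. So there is a surjection
$$\phi:H\to K,\qquad g_n\mapsto -v^{-1/2},\qquad g_i\mapsto g_i\quad(i<n),$$
and each $M_\lambda$ is a simple $H$-module.

Give a box of content $c$ the *value* $aq^c$ if it lies in $\lambda^1$, and $bq^c$ if it lies in $\lambda^2$. By (F1) and (F2), the $A$-weights of $M_\lambda$ are the points
$$x_T=(\text{value of the box of }T\text{ containing }k)_{k=1}^n,$$
one for each $T$ of shape $\lambda$. Since $q>1$ and $a>0>b$, the addable boxes of a bipartition have distinct values. Hence $x_T$ determines $T$.

Let $\chi^\lambda$ be the irreducible character of $B_n$ corresponding to $M_\lambda$.

**Lemma 1.** *One can attach to each $H$-module $V$ a real class function $\widehat V$ on $B_n$ so that*
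$$\operatorname{EP}(U,V)=\langle\widehat U,\widehat V\rangle_{B_n},\qquad \widehat{M_\lambda}=\chi^\lambda .$$

*Proof.* For each simple $H_J$-module $\gamma$, let $p_\gamma\in H_J\cong\prod_{\gamma'}\operatorname{End}(\gamma')$ be the first diagonal matrix unit of $\operatorname{End}(\gamma)$. By (F2), it depends analytically on the parameters. The multiplicity $[V:\gamma]=\operatorname{tr}_V(p_\gamma)$ is an integer, so it is constant in continuous families.

Let $\chi_V^J$ be the character of $W_J$ with the same multiplicities as $V|_{H_J}$. By this constancy, the $\chi_V^J$ are compatible with restriction. For the same reason, $\chi^J_{M_\lambda}$ is the pullback of $\chi^\lambda$ under the map $\phi:W\to B_n$ that sends $s_n$ to $1$.

We first recover the elliptic form of EP (compare [R], [OS1]). Let $\Delta_J$ be the face of the fundamental alcove fixed by $W_J$. It is a simplex of dimension $n-|J|$. Call $w\in W_J$ *elliptic* if its fixed space is the affine span of $\Delta_J$, and put
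$$e_J=\frac1{|W_J|}\sum_{w\in W_J\text{ elliptic}}\chi_U^J(w)\chi_V^J(w).$$
For $L\subseteq J$, let $\theta(J,L)$ be the interior angle of $\Delta_L$ along $\Delta_J$, normalized so that the full angle is $1$.

Let $w\in W_J$. Near an interior point of $\Delta_J$, the fixed space of $w$ is tiled by those faces $y\Delta_L$, with $L\subseteq J$ and $y\in W_J/W_L$, for which $y^{-1}wy$ is an elliptic element of $W_L$. Their angles sum to $1$. Multiply this equality by $\chi_U^J(w)\chi_V^J(w)$ and average over $w$ to get
$$\dim\operatorname{Hom}_{H_J}(U,V)=\sum_{L\subseteq J}\theta(J,L)\,e_L .$$
Gram's classical angle relation [G, §14.1] says that $\sum_{J\supseteq L}(-1)^{\dim\Delta_J}\theta(J,L)=0$ unless $\Delta_L$ is a point. So (F4) gives
$$\operatorname{EP}(U,V)=\sum_{|L|=n}e_L. \tag{1}$$

The groups $W_L$ with $|L|=n$ are
$$\langle s_0,\dots,s_{k-1}\rangle\times\langle s_{k+1},\dots,s_n\rangle\cong B_k\times B_{n-k},\qquad 0\le k\le n.$$
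Their elliptic elements are those whose cycles are all negative. The elliptic classes in (1) are therefore indexed by pairs of cycle types $(\alpha,\beta)$ with $|\alpha|+|\beta|=n$. The centralizer in $W_L$ has order $z_\alpha z_\beta$, where $z_\alpha=\prod_r(2r)^{m_r}m_r!$ if $\alpha$ has $m_r$ parts equal to $r$.

The map $\phi$ is the identity on $B_k$ and forgets the signs on $B_{n-k}$. It sends the class $(\alpha,\beta)$ into the class of $B_n$ with negative cycles $\alpha$ and positive cycles $\beta$. Every class of $B_n$ arises exactly once, and its centralizer also has order $z_\alpha z_\beta$. Define $\widehat V$ on this class to be the value of $\chi_V^L$ on $(\alpha,\beta)$. Both assertions follow. ∎

Now put
$$h_\lambda=\sum_J(-1)^{n-|J|}\sum_{\gamma\in\operatorname{Irr}H_J}[M_\lambda:\gamma]\,p_\gamma,\qquad F_\lambda=\tau(h_\lambda).$$
The multiplicities are constant and the $p_\gamma$ are analytic, so **$F_\lambda$ is real-analytic at all positive parameters**. By (F4), $\operatorname{tr}_V(h_\lambda)=\operatorname{EP}(M_\lambda,V)$. Thus (F3) gives
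$$F_\lambda=\int\operatorname{EP}(M_\lambda,\sigma)\,d\nu(\sigma). \tag{2}$$

**Proposition 2.** *For each discrete series $\pi$ there is a unique $\lambda$ with $\operatorname{EP}(\pi,M_\lambda)\neq0$. For this $\lambda$, the modules $\pi$ and $M_\lambda$ have the same central character, and $\operatorname{fd}(\pi)=|F_\lambda|$.*

*Proof.* The coefficients of $\widehat\pi$ in the orthonormal basis $(\chi^\lambda)$ are the integers $\operatorname{EP}(\pi,M_\lambda)$. Their squares sum to $\operatorname{EP}(\pi,\pi)=1$. Hence $\widehat\pi=\pm\chi^\lambda$ for a unique $\lambda$.

Ext groups vanish between modules with different central characters, so the central characters of $\pi$ and $M_\lambda$ agree. Finally, (2) and (F4) give
$$F_\lambda=\pm\int\operatorname{EP}(\pi,\sigma)\,d\nu(\sigma)=\pm\operatorname{fd}(\pi).\qquad ∎$$

## 4. The trace of an odd polynomial

Call $f\in A$ *odd* if it changes sign under each single inversion $x_k\mapsto x_k^{-1}$. We compute $\tau(f)$ in two ways.

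**Lemma 3.** *If $f$ is odd, then $\tau(f)=\sum_\pi\operatorname{fd}(\pi)\operatorname{tr}_\pi(f)$, where $\pi$ runs over the discrete series.*

*Proof.* Let $\Gamma\subset\mathbb C^\times$ be the group generated by $q,a,b$. By (F1), only countably many simple modules have central character in $\Gamma^n$. By (F3), it suffices to show that $\operatorname{tr}_\sigma(f)=0$ for every other simple module $\sigma$. Write
$$\operatorname{tr}_\sigma(f)=\sum_t m(t)f(t),$$
where $m(t)$ is the dimension of the generalized weight space.

For $i<n$, consider a composition factor of $\sigma$ over the subalgebra $A+g_iA$. It is spanned by $\xi$ and $g_i\xi$, where $\xi$ is an $A$-eigenvector of some weight $t$. There are three cases.

- It has dimension two. Then its weights are $t$ and $s_it$.
- It has dimension one and $i\ge1$. Then $X_{i+1}=g_iX_ig_i$ gives $t_{i+1}/t_i=q^{\pm1}$.
- It has dimension one and $i=0$. Since $X_1g_0^{-1}$ satisfies the quadratic relation of $g_n$, we get $t_1\in\{a^{\pm1},b^{\pm1}\}$.

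Consequently $m(s_it)=m(t)$ if $i\ge1$ and $t_{i+1}/t_i\notin\Gamma$, or if $i=0$ and $t_1\notin\Gamma$.

Each weight of $\sigma$ has a first coordinate lying outside $\Gamma$. Move that coordinate to the front by adjacent transpositions, invert it, and move it back. Every step preserves $m$. The resulting involution on weights changes the sign of $f$, so $\operatorname{tr}_\sigma(f)=0$. ∎

The second computation is a contour shift in the style of Heckman–Opdam [HO]. Oddness removes all the continuous terms.

**Lemma 4.** *Suppose $|a|,|b|<q^{-n}$. If $f$ is odd, then*
$$\tau(f)=\sum_T\mu'(x_T)f(x_T),$$
*where $T$ runs over all standard bitableaux with $n$ boxes.*

*Proof.* Identify boxes with their values. Every bipartition $\eta$ satisfies the familiar identity
$$\frac{\prod_{y\in\eta}\kappa(z/y)}{(1-z/a)(1-z/b)}=\frac{\prod_{r\text{ removable}}(1-z/r)}{\prod_{d\text{ addable}}(1-z/d)}. \tag{3}$$
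To check it, put $[j]=1-z/(aq^j)$. If the first component has rows $l_1\ge\dots\ge l_p$, its contribution to the left side telescopes to
$$\frac1{[-p]}\prod_{i=1}^p\frac{[l_i-i]}{[l_i-i+1]}.$$
After cancellation between equal consecutive rows, only the removable and addable boxes remain. The second component is treated in the same way.

In (F5), take $\varepsilon$ smaller than $1/q$, $q^{-n}|a|$ and $q^{-n}|b|$. We integrate $x_1,x_2,\dots,x_n$ in that order. Suppose that $x_1,\dots,x_{k-1}$ have been fixed at the values of a standard bitableau of shape $\eta$. Expand the contour of $z=x_k$ from $|z|=\varepsilon^k$ to $|z|=1$.

The integral over $|z|=1$ is zero. Indeed, $f$ changes sign under $z\mapsto z^{-1}$, while $\mu_k,\dots,\mu_n$ are invariant.

The factors $\mu_l$ with $l>k$ have no poles in the annulus crossed, since there $|x_lz^{\pm1}|\le\varepsilon<1/q$. The factor $\mu_k$ is the product of (3) and
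$$\frac{(1-z^2)^2}{(1-az)(1-bz)}\prod_{y\in\eta}\kappa(zy).$$
By the hypothesis on $a$ and $b$, this last expression is holomorphic on $|z|\le1$, and none of its binomials vanishes in $|z|<1$. So the poles of $\mu_k$ that we cross are simple, and they lie at the addable boxes $d$ of $\eta$.

Every binomial of $\mu_k$ that vanishes at $z=d$ is exactly $1-z/d$, and
$$-\operatorname{Res}_{z=d}\frac{dz}{z(1-z/d)}=1 .$$
The contribution of $d$ is therefore obtained by setting $x_k=d$ and deleting the vanishing binomials of $\mu_k$. This adds the box $d$ to the bitableau. After $n$ steps we have the stated sum. ∎

## 5. Proof of the theorem

Fix $q>1$ and $u>0$, and regard $F_\lambda$ as a function of $v$.

**Large $v$.** On $M_\lambda$, the generator $g_n$ acts by $-v^{-1/2}$, and the other generators act independently of $v$. The longest element of $B_n$ has length $n^2$, so a reduced word of length $\ell$ contains $s_n$ at least $\lfloor\ell/(n^2+1)\rfloor$ times. There are at most $(n+1)^\ell$ such words. Hence $\sum_w\|g_w|_{M_\lambda}\|^2<\infty$ for large $v$.

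So for large $v$, every $M_\lambda$ is a discrete series, with formal degree $F_\lambda$ by (2) and (F4). By Proposition 2 and (F4), there are no other discrete series. Lemmas 3 and 4 now give, for all odd $f$,
$$\sum_TF_{\operatorname{shape}(T)}\,f(x_T)=\sum_T\mu'(x_T)f(x_T).$$
Take
$$f=P(x_1+x_1^{-1},\dots,x_n+x_n^{-1})\prod_k(x_k-x_k^{-1})$$
with $P$ a polynomial. The points $x_T$ are distinct, and their coordinates lie in $0<|z|<1$. On that set, $z+z^{-1}$ is injective and $z-z^{-1}\ne0$. We can therefore choose $P$ so that $f$ is nonzero at one prescribed $x_T$ and zero at the others. Thus, for every $T$ of shape $\lambda$,
$$F_\lambda(v)=\mu'(x_T)\qquad\text{for all large }v. \tag{4}$$

**Arbitrary $v$.** Fix $T$ of shape $\lambda$. Each of $a$, $b$ and the coordinates of $x_T$ is a constant multiple of $v^{-1/2}$. In each binomial $1-y$ of $\mu(x_T)$, the term $y$ is a power of $q$ times a product or quotient of two of these numbers. So each binomial is either constant in $v$ or of the form $1-c/v$.

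Delete the binomials that vanish identically, and call the resulting rational function $R(v)$. By (4), $F_\lambda=R$ for large $v$. Since $F_\lambda$ is analytic, $F_\lambda=R$ on $(0,\infty)$ away from the zeros of the denominator.

Fix $v_0>0$. Every binomial of $R$ that vanishes at $v_0$ is exactly $1-v_0/v$. Hence, for $v\ne v_0$ near $v_0$,
$$F_\lambda(v)=(1-v_0/v)^e\,G(v),$$
where $e\in\mathbb Z$, the function $G$ is continuous at $v_0$, and $G(v_0)$ is the nonzero number $\mu'(x_T)$ computed at $v_0$. Continuity of $F_\lambda$ forces $e\geq0$. Therefore, at every parameter,
$$F_\lambda=0\qquad\text{or}\qquad F_\lambda=\mu'(x_T). \tag{5}$$

Finally, let $\pi$ be any discrete series at any parameter. Proposition 2 gives a $\lambda$ such that $\pi$ has central character $B_nx_T$, with $T$ of shape $\lambda$, and $|F_\lambda|=\operatorname{fd}(\pi)>0$. By (5),
$$\operatorname{fd}(\pi)=|\mu'(x_T)|.\qquad ∎$$
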